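# A short proof that balancing a graph Voronoi diagram needs quadratic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ducoffe proved that, under the Hitting Set Conjecture, one cannot find in truly subquadratic time the new site that best balances the Voronoi diagram of a sparse graph. We give a direct proof consisting of one graph and three one-line counts. It needs neither of the two preprocessing lemmas of the original proof. A separate short argument gives the same lower bound under the weaker Orthogonal Vectors Conjecture, even for graphs with linearly many edges. This answers a question of Ducoffe.

## 1. Introduction

Let $G$ be a connected graph with $N$ vertices, $m$ edges of length one, and nonnegative vertex costs. Given a list of distinct vertices called *sites*, assign each vertex to its nearest site, breaking ties in favour of the earliest site in the list. The *load* of a site is the total cost of the vertices assigned to it. The problem **Balanced Vertex** [3] asks for a non-site vertex which, appended to the end of the list, minimizes the maximum load. Trying every vertex solves it in $O(Nm)$ time.

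The lower bounds start from two lists $A,B$, each of $n$ subsets of a universe $U$.

- **Hitting Set** asks whether some $a\in A$ meets every $b\in B$.
- **Orthogonal Vectors** asks whether some $a\in A$ is disjoint from some $b\in B$.

For each problem, the conjecture of the same name says that there is no $\varepsilon>0$ such that, for every $c\ge1$, the instances with $|U|\le c\log n$ can be solved in $O(n^{2-\varepsilon})$ time. Logarithms are in base 2. Abboud, Vassilevska Williams and Wang [1] introduced the Hitting Set Conjecture and showed that it implies the Orthogonal Vectors Conjecture.

### The known result

Besides giving algorithms for special graph classes, Ducoffe settled the conditional complexity of the general problem as follows.

**Theorem 1** (Ducoffe [3, Theorem 2.8]). *Assume the Hitting Set Conjecture. There is no $\varepsilon>0$ such that, for every $c\ge 1$, Balanced Vertex can be solved in $O(N^{2-\varepsilon})$ time on $N$-vertex graphs with at most $cN\log N$ edges.*

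*This remains true with one site and unit costs, on split graphs of diameter three and treewidth at most $c\log N$.*

The last sentence records the further properties of Ducoffe's construction; see [3, Remarks 1 and 3, and Section 3.1].

The only previous proof I know is the one in [3]. It has three stages.

1. The instance is doubled so that each set of $B$ meets at most half of the sets of $B$ (Lemma 2.6).
2. The result is padded in two rounds, with a case distinction, so that every set of $A$ has size $(|U|+1)/2$ (Lemma 2.7).
3. A graph is built from the padded instance, and five types of candidate site are analysed.

### What is new

**A simpler proof of Theorem 1.** Section 2 builds the graph directly from the given instance and checks three types of candidate. It uses no outside result. The layout of the graph and the aim of splitting it exactly in half are Ducoffe's. Two changes remove the preprocessing.

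- We give each element a complementary vertex, a standard way to equalize set sizes. Here this also makes the cell of a hitting set exactly half the graph, with no parameter to adjust.
- The cell of a vertex of $B$ is then too small even if it contains all of $B$. So there is no need to control intersections within $B$.

**A weaker hypothesis.** Ducoffe [3, Section 1] left open whether the lower bound follows from the Orthogonal Vectors Conjecture. Section 3 shows that it does, by an argument that needs neither equal set sizes nor an exact split.

**Theorem 2.** *The conclusion of Theorem 1, with all its restrictions, holds under the Orthogonal Vectors Conjecture. It holds even for graphs with at most $4N$ edges.*

Both proofs represent a set system by a split graph, as in the diameter lower bounds of Roditty and Vassilevska Williams [5] and of Borassi, Crescenzi and Habib [2]. Both are unconditional, deterministic reductions. Neither uses the Exponential Time Hypothesis or its strong form, whose refutation was recently announced (see the introduction of [4]).

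### Notation

All our instances have unit costs and a single site $s$. The cell of a new site $v\ne s$ and the resulting maximum load are
$$
W(v)=\{w:\operatorname{dist}(v,w)<\operatorname{dist}(s,w)\},
\qquad
L(v)=\max\{|W(v)|,\;N-|W(v)|\}.
$$
Given $v$, two breadth-first searches compute $L(v)$. So an algorithm for Balanced Vertex yields $\min_v L(v)$ in linear extra time.

A graph is *split* if its vertices can be partitioned into a clique and an independent set. A connected split graph whose clique has $k$ vertices has at most $kN$ edges and diameter at most three. It also has treewidth at most $k$: take as bags the clique together with one other vertex.

Repeated members of a list are treated as distinct.

## 2. Proof of Theorem 1

Let $(A,B,U)$ be a Hitting Set instance and put $d=|U|$. We may assume that $d\ge2$, by adding unused elements. We may also assume that no $b\in B$ is empty, since otherwise the answer is no.

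**The graph.** Let $K=U\cup\{\bar u:u\in U\}$, where the $\bar u$ are new symbols. The vertex set is $A\cup B\cup K\cup\{y,s\}$, and the edges are as follows.

- The set $K\cup\{y\}$ is a clique, and the site $s$ is joined to $y$.
- Each $a\in A$ is joined to $y$, to $u$ for every $u\in a$, and to $\bar u$ for every $u\in U\setminus a$.
- Each $b\in B$ is joined to its elements.

Thus $N=2n+2d+2$.

**Claim.** *$L(v)=N/2$ if and only if $v$ is a member of $A$ that meets every $b\in B$.*

*Proof.* The equality $L(v)=N/2$ says that $|W(v)|=n+d+1$. The distance from $s$ is 1 to $y$, 2 to each vertex of $A\cup K$, and 3 to each vertex of $B$. Hence $W(v)$ consists of $v$, its neighbours in $A\cup K$, and the vertices of $B$ within distance two of $v$.

- If $v\in K\cup\{y\}$, then $W(v)\supseteq B\cup K$, so $|W(v)|\ge n+2d>n+d+1$.
- If $v\in B$, then $W(v)\subseteq B\cup U$, so $|W(v)|\le n+d$.
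- If $v\in A$, then $W(v)$ consists of $v$, its $d$ neighbours in $K$, and the sets of $B$ that it meets.

In the last case, $|W(v)|=n+d+1$ exactly when $v$ meets all $n$ sets of $B$. ∎

**Running time.** Suppose the given universe has size at most $c\log n$. Then $N=O(n)$, and the graph is built in $O(n\log n)$ time. It is a connected split graph whose clique has $2d+1\le 3c\log N$ vertices, and $\operatorname{dist}(s,b)=3$ for $b\in B$. So it satisfies every restriction in Theorem 1, with constant $3c$.

Suppose an $\varepsilon$ as in Theorem 1 existed; we may take $\varepsilon<1$. Testing whether $\min_v L(v)=N/2$ would then solve Hitting Set in $O(n^{2-\varepsilon})$ time for every $c$. This contradicts the conjecture and proves Theorem 1. ∎

## 3. Proof of Theorem 2

This section is independent of Section 2. We replace each set by a block of vertices, so large that a single block outweighs everything outside the blocks. It then only matters whether each of the two sites receives a block.

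Let $(A,B,U)$ be an Orthogonal Vectors instance and put $d=|U|$. Take two new elements $\alpha,\beta$. Let $F$ be the list consisting of

- the sets $a\cup\{\alpha\}$ for $a\in A$,
- the sets $b\cup\{\beta\}$ for $b\in B$, and
- $2dn$ copies of $\{\alpha,\beta\}$.

Tagging by $\alpha$ and $\beta$ is the usual way to merge the two lists. The copies of $\{\alpha,\beta\}$ serve only to make the graph sparse. Every member of $F$ is nonempty, and $F$ has two disjoint members if and only if some $a\in A$ is disjoint from some $b\in B$.

**The graph.** Make $C=U\cup\{\alpha,\beta,y\}$ a clique, and join the site $s$ to $y$. For each $f\in F$, add a *block* $X_f$ of $d+5$ vertices, each joined to exactly the elements of $f$. Let $X$ be the union of the blocks. Only $d+4$ vertices lie outside $X$, so
$$
\text{a vertex set disjoint from some block has fewer than } |X| \text{ vertices.}\tag{$*$}
$$

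**Claim.** *Some $v$ has $L(v)<|X|$ if and only if $F$ has two disjoint members.*

*Proof.* Every vertex of $X$ is at distance three from $s$. So it lies in $W(v)$ exactly when it is within distance two of $v$. For $v\in C$ this gives $X\subseteq W(v)$. For $v\in X_f$ it gives
$$
W(v)\cap X=\bigcup_{g\in F:\ g\cap f\neq\emptyset}X_g .
$$

If no two members of $F$ are disjoint, then $X\subseteq W(v)$ for every $v\ne s$, and so $L(v)\ge|X|$.

If $f\cap g=\emptyset$, take $v\in X_f$. Then $W(v)$ is disjoint from $X_g$, and its complement is disjoint from $X_f$. By $(*)$, both have fewer than $|X|$ vertices. ∎

**Size.** The list $F$ has $2n(d+1)$ members, of total size at most $2n(d+1)+4dn\le 3|F|$. Hence at most $3|X|$ edges touch $X$. The number of other edges is
$$
\binom{d+3}{2}+1\le 2n(d+1)(d+5)=|X|.
$$
Therefore $m\le4N$.

**Running time.** Suppose $d\le c\log n$. Then $N=O(n\log^2n)$, and the graph is built in $O(N)$ time. It is a connected split graph of diameter three whose clique has $d+3\le(c+1)\log N$ vertices. So it satisfies all the restrictions, with constant $c+1$.

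Suppose that, for some fixed $0<\varepsilon<1$ and every $c$, Balanced Vertex could be solved on these instances in $O(N^{2-\varepsilon})$ time. Testing whether $\min_vL(v)<|X|$ would solve Orthogonal Vectors in time
$$
O\big((n\log^2 n)^{2-\varepsilon}\big)=O(n^{2-\varepsilon/2})
$$
for every $c$. This contradicts the conjecture and proves Theorem 2. ∎
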